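\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ep}{\varepsilon}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\Large\bf Gale duality and the failure of the $k$-Roudneff conjecture}
\bigskip

{\small
\begin{quote}
\noindent{\em Abstract.}
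The $k$-Roudneff conjecture asserts that, among oriented matroids of rank $r$ on $n$ elements, the alternating one has the most $k$-neighborly reorientations. We disprove it for every $k\geq 3$. Our counterexamples are uniform and realizable, and they exist in every corank $n-r\geq 3$, for a range of $k$ whose length is linear in $n$. We also show that the conjectured inequality does hold whenever $n\geq 2(r-k)+1$. Both results are obtained by regarding the chambers of an arrangement as vertices of a cube and studying Gale duality on that cube.
\end{quote}
}

\section{Introduction}\label{sec:intro}

This paper is about the number of ways in which a configuration of points can be made neighborly by a projective transformation. An oriented matroid is {\bf $k$-neighborly} if each of its circuits has more than $k$ positive and more than $k$ negative elements. For $n$ points in general position in $\R^{r-1}$ and $k\geq 1$, this says that any $k$ of the points span a face of the convex hull. Given an oriented matroid $M$ of rank $r$ on $n$ elements, we write $f_k(M)$ for the number of sign vectors in $\{+,-\}^n$ that reorient $M$ to a $k$-neighborly oriented matroid. Thus $f_0(M)$ counts the chambers of the associated arrangement of pseudospheres. If $M$ is uniform, $f_1(M)$ counts the {\bf complete} chambers, those that have a facet on every pseudosphere.

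The natural candidate for a maximizer of $f_k$ is the {\bf alternating} oriented matroid $\Alt_{r,n}$, which is realized by the vertices of a cyclic polytope. Roudneff \cite{Rou} conjectured in 1991 that it maximizes $f_1$ when $n\geq 2r-1$, and Montejano and Ram\'irez Alfons\'in \cite{MR} asked whether the restriction on $n$ can be dropped. Hern\'andez-Ortiz, Knauer, and Montejano \cite{HKM} proposed the extension to all $k$, which is known as the {\bf $k$-Roudneff conjecture}.

\begin{conjecture}\label{conj}
If $M$ is an oriented matroid of rank $r$ on $n$ elements and $n>r\geq 2k+1$, then $f_k(M)\leq f_k(\Alt_{r,n})$.
\end{conjecture}

The main evidence in the literature is collected in the following theorem.

\begin{theorem}\label{known}
Conjecture \ref{conj} has the following support.
\begin{enumerate}\setlength{\itemsep}{-2pt}
\item It holds for $k=1$ and $r\leq 5$ \cite{Rou,Ram,HKMS}.
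\item It holds for $k=1$ and $n\geq 2r-1$ if $M$ is a Lawrence oriented matroid \cite{MR}.
\item It holds if $r=2k+1$, and if $r=6$ and $k=2$. For fixed $r$ and $k$, it reduces to finitely many cases \cite{HKM}.
\item For fixed $r$ and $k$, it holds asymptotically as $n\to\infty$ \cite{HM}.
\end{enumerate}
\end{theorem}

Most of these results are found by fixing the rank. We will instead fix the {\bf corank} $s:=n-r$ and pass to the Gale dual, an arrangement of $n$ hyperplanes in $\R^s$. Its chambers form a subset of the cube $\{+,-\}^n$, and the conjecture becomes an isoperimetric statement: the neighborhood of radius $k$ of this subset should be smallest for the cyclic arrangement.

Two effects compete here. Almost all chambers of the cyclic arrangement are combinatorial cubes, but a few have $n$ facets, and these large chambers make the balls of radius $k$ overlap. One can also create overlaps by slicing many cubes diagonally. The second effect grows with $k$ relative to the first, and in corank three it is the stronger one as soon as $k\geq 3$. Our results are as follows.

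\begin{theorem}\label{main}
Conjecture \ref{conj} is false. More precisely:
\begin{enumerate}\setlength{\itemsep}{-2pt}
\item For every $k\geq 3$ and all sufficiently large $n$, there is a uniform realizable oriented matroid $M$ of rank $n-3$ on $n$ elements with $f_k(M)>f_k(\Alt_{n-3,n})$ (Theorem \ref{corank three}).
\item For every $s\geq 3$ there are constants $k_0$ and $\kappa>0$ such that, for all sufficiently large $n$, a single uniform realizable oriented matroid $M$ of rank $n-s$ on $n$ elements satisfies $f_k(M)>f_k(\Alt_{n-s,n})$ for all $k_0\leq k\leq\kappa n$ (Theorem \ref{any corank}).
\item There is no counterexample with $n\geq 2(r-k)+1$. In this range, every oriented matroid $M$ as in Conjecture \ref{conj} satisfies
\[
f_k(M)\;\leq\; 2\sum_{i=0}^{r-1-2k}\binom{n-1}{i}\;=\;f_k(\Alt_{r,n})
\]
(Theorem \ref{upper bound}).
\end{enumerate}
\end{theorem}

\begin{remark}
Part (1) says that, for $k\geq 3$ and large $d$, some set of $d+4$ points in general position in $\R^d$ has more $k$-neighborly projective images than $d+4$ points on the moment curve, where images are counted by their sign vectors. Corank three is the least possible for a uniform counterexample, since in corank at most two the uniform oriented matroids form a single reorientation class \cite{HKMS}. The purpose of Part (3) is to locate the failure. Its hypothesis is the analogue for general $k$ of Roudneff's hypothesis $n\geq 2r-1$, and its proof is uniform in $k$.
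\end{remark}

\begin{remark}\label{source}
Our use of Gale duality on the cube was suggested by the work of Braden, Licata, Proudfoot, and Webster on hypertoric category $\cO$ \cite{BLPW}. They treat the chambers of an arrangement as a set of vertices of the quiver of the $n$-cube \cite[\S 3.4]{BLPW}, and they realize Gale duality as a Koszul duality that exchanges complementary sets of vertices \cite[\S 8.5--8.6]{BLPW}. On Grothendieck groups this gives a pairing, twisted by the parity of the number of minus signs, that reverses a natural filtration \cite[\S 7.4]{BLPW}. We need none of the representation theory. The exchange of complementary sets used in Parts (1) and (2) follows from Gordan's theorem. A similar sign twist, applied to the filtration of functions on the cube by degree, appears in Part (3).
\end{remark}

\begin{remark}
Several other ingredients are borrowed. For $s=3$, our arrangements are dual to arithmetic progressions on the union of a conic and a line. Such configurations go back to B\"or\"oczky (see \cite{GT}), and similar patterns of triangles and hexagons occur in the arrangements of F\"uredi and Pal\'asti \cite{FuP}. Lemma \ref{low degree} is a form of the linear algebra proof of the Sauer--Shelah lemma \cite{FrP,Smo}. The use of polynomials in the adjacency operator of the cube is standard in coding theory \cite{Del}.
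\end{remark}

\begin{remark}
We do not decide every case of the inequality. In particular, we do not know whether it holds for $k=2$ and $n\leq 2r-4$; our construction just fails there (Remark \ref{k=2}). Note also that in our counterexamples both sides of the inequality are close to $2^n$. What we compare are the numbers of reorientations that are not $k$-neighborly.
\end{remark}

\section{Sign vectors}\label{sec:signs}

In this section we translate neighborliness into a statement about distances in the cube, first for an arbitrary oriented matroid and then, by Gale duality, for a realizable one. We refer to \cite{OM} for background.

\subsection{Feasibility and neighborliness}

Let $[n]:=\{1,\ldots,n\}$ and $Q:=\{+,-\}^n$, which we identify with $\{\pm1\}^n$ and equip with the Hamming distance. For $\al\in Q$ and $Z\subset[n]$, let $\al^Z$ be the result of reversing the signs of $\al$ on $Z$. We abbreviate $\al^{\{i\}}$ and $\al^{\{i,l\}}$ to $\al^i$ and $\al^{il}$.

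Let $M$ be an oriented matroid of rank $r<n$ on $[n]$. A sign vector $\al\in Q$ is {\bf feasible} if there is no circuit $X$ of $M$ that agrees with $\al$ on the support of $X$. Let $\cF_k(M)$ be the set of $\al\in Q$ such that every sign vector within distance $k$ of $\al$ is feasible. Equivalently, $\al$ disagrees with every circuit in more than $k$ places. Since the negative of a circuit is a circuit, this says exactly that $\al$ reorients $M$ to a $k$-neighborly oriented matroid. Hence
\[
f_k(M)=|\cF_k(M)|.
\]

\subsection{Gale duality}

For a linear subspace $W\subset\R^n$, let $\cF(W)\subset Q$ be the set of sign vectors of points of $W$ with no zero coordinate. We call its elements {\bf chambers}. We say that $W$ is {\bf generic} if any $\dim W$ of the coordinates are linearly independent on $W$. In that case the coordinates define a uniform realizable oriented matroid $M(W)$ of rank $\dim W$, whose feasible sign vectors are the chambers, and $W^\perp$ is generic as well.

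From now until the end of Section \ref{sec:counter}, $W$ has dimension $s$, where $3\leq s<n$, and we put $D:=s-1$. By Schl\"afli's formula, every generic $W$ has exactly
\begin{equation}\label{F}
F:=2\sum_{i=0}^{D}\binom{n-1}{i}=\frac{2n^D}{D!}+O(n^{D-1})
\end{equation}
chambers. Let $b_j(W)$ be the number of sign vectors at distance exactly $j$ from $\cF(W)$, and put
\[
N_k(W):=b_0(W)+\cdots+b_k(W).
\]

\begin{proposition}\label{gale}
If $W$ is generic, then $\cF(W^\perp)$ is the complement of $\cF(W)$ in $Q$. Consequently
\[
f_k\big(M(W^\perp)\big)=2^n-N_k(W).
\]
\end{proposition}

\begin{proof}
By Gordan's theorem, an open orthant misses $W^\perp$ if and only if its closure contains a nonzero vector $w\in W$. Such a vector has fewer than $s$ zero coordinates. These coordinates are linearly independent on $W$, so $w$ can be moved within $W$ into the open orthant. This proves the first statement. It follows that $\al\in\cF_k(M(W^\perp))$ if and only if no element of $\cF(W)$ lies within distance $k$ of $\al$.
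\end{proof}

\subsection{The cyclic arrangement}\label{sec:cyclic}

Let
\[
V_m:=\{(g(1),\ldots,g(n))\mid g\in\R[t],\ \deg g<m\}.
\]
This subspace is generic, $M(V_m)=\Alt_{m,n}$, and $\cF(V_m)$ consists of the sign vectors with at most $m-1$ sign changes. The $(n-1)^{\text{st}}$ finite difference kills polynomials of degree at most $n-2$. Therefore $V_{n-s}^\perp$ is obtained from $V_s$ by multiplying the $i^{\text{th}}$ coordinate by $(-1)^i\binom{n-1}{i-1}$. This rescaling acts on $Q$ by an isometry, so Proposition \ref{gale} gives
\begin{equation}\label{alt}
f_k(\Alt_{n-s,n})=2^n-N_k(V_s).
\end{equation}
To disprove Conjecture \ref{conj}, it is thus enough to find a generic $W$ with $N_k(W)<N_k(V_s)$.

It will be useful to record sign changes cyclically. Given $\al\in Q$, put $\al_{n+1}:=(-1)^D\al_1$ and define the {\bf change set}
\[
C(\al):=\{i\in[n]\mid\al_i\neq\al_{i+1}\},
\]
which we regard as a subset of the cycle $\Z/n\Z$. The map $\al\mapsto C(\al)$ is two-to-one onto the subsets whose size has the parity of $D$, and $\al\in\cF(V_s)$ if and only if $|C(\al)|\leq D$. The set $C(\al^i)$ is the symmetric difference of $C(\al)$ with the {\bf domino} $\{i-1,i\}$.

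\section{Nearest chambers}\label{sec:nearest}

In this section we estimate $b_j(W)$ by assigning each sign vector to a single chamber. We obtain an upper bound for every $W$ and lower bounds for $V_s$. Unless we say otherwise, implied constants depend only on $D$.

\subsection{Blocked indices}

Choose a total order on $\cF(W)$. For $\al\in Q$, let $\pi(\al)$ be the greatest of the chambers nearest to $\al$.

\begin{definition}
An index $i\in[n]$ is {\bf blocked} at a chamber $\be$ if $\be^i$ is a chamber, or if there is an $l\neq i$ such that $\be^{il}$ is a chamber greater than $\be$. Let $B(\be)$ be the set of indices blocked at $\be$.
\end{definition}

\begin{lemma}\label{blocked}
For every $j$, we have
\[
b_j(W)\leq\sum_{\be\in\cF(W)}\binom{n-|B(\be)|}{j}.
\]
\end{lemma}

\begin{proof}
Suppose that $\al$ has distance $j$ from $\cF(W)$, and write $\al=\be^Z$ with $\be=\pi(\al)$ and $|Z|=j$. If $i\in Z$, then $\be^i$ has distance $j-1$ from $\al$, and every $\be^{il}$ has distance at most $j$ from $\al$. By the definition of $\pi$, the index $i$ is not blocked at $\be$. Thus $Z$ is disjoint from $B(\be)$.
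\end{proof}

\begin{remark}\label{perturb}
The subspaces that we construct will not be generic, but this does no harm. Meeting an open orthant is an open condition, so any $W$ can be perturbed to a generic $W'$ of the same dimension with $\cF(W)\subset\cF(W')$. If we extend the order on $\cF(W)$ to $\cF(W')$ in any way, every blocked index remains blocked.
\end{remark}

\subsection{Lower bounds for the cyclic arrangement}

Our first bound says that a typical chamber of $V_s$ behaves as though it had exactly $3D$ blocked indices.

\begin{proposition}\label{cyclic lower}
If $0\leq j\leq n/8$ and $x:=j/n$, then
\[
b_j(V_s)\geq F\binom nj\Big(1-3Dx-O(x^2+n^{-1})\Big).
\]
\end{proposition}

\begin{proof}
Consider the chambers $\be$ whose change set $\{z_1<\cdots<z_D\}\subset[n]$ has exactly $D$ elements. Order them first by $\be_1$ and then lexicographically by $(z_1,\ldots,z_D)$, and extend this to a total order on $\cF(V_s)$. Call such a chamber {\bf spread} if $z_1\geq3$, $z_D\leq n-3$, and $z_{a+1}-z_a\geq5$ for all $a$. All but $O(F/n)$ chambers are spread. We will bound from below the number of pairs $(\be,Z)$ with $\be$ spread, $|Z|=j$, and $\pi(\be^Z)=\be$. Distinct pairs give distinct sign vectors at distance $j$ from $\cF(V_s)$.

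Let $\be$ be spread, and let $\be^S$ be a chamber with $1\leq|S|\leq2$. Each domino contains at most one element of $C(\be)$. If the dominoes indexed by $S$ are disjoint, then each must contain one, since $|C(\be^S)|\leq D$. In this case $S\subset\bigcup_a\{z_a,z_a+1\}$. If the dominoes overlap, their symmetric difference has the form $\{p,p+2\}$ and must meet $C(\be)$. In this case $S$ is $\{z_a+1,z_a+2\}$ or $\{z_a-1,z_a\}$ for some $a$.

Now suppose that $Z$ avoids the $3D$-element set $\bigcup_a\{z_a,z_a+1,z_a+2\}$. Then $\be^S$ is farther from $\be^Z$ than $\be$ is, except possibly when $S=\{z_a-1,z_a\}$. In that case $\be^S$ is no closer than $\be$, and $\be^S<\be$. A uniformly random $j$-element set $Z$ avoids the given set with probability at least $1-3Dx$.

It remains to treat chambers $\gamma=\be^S$ with $|S|=\rho\geq3$. Such a chamber is as close to $\be^Z$ as $\be$ is only if $|Z\cap S|\geq\rho/2$, which has probability at most $2^\rho x^{\lceil\rho/2\rceil}$. We claim that there are $O(F\rho^D)$ ordered pairs $(\be,\gamma)$ of chambers at distance $\rho$. This is clear if $\rho=n$. Otherwise $S$ is a union of $e\geq1$ maximal cyclic intervals, and the symmetric difference of $C(\be)$ and $C(\gamma)$ consists of their $2e$ boundary positions. It follows that $|C(\be)\cap C(\gamma)|\leq D-e$, and in particular $e\leq D$. There are at most $(n\rho)^e$ choices for $S$, then $O(n^{D-e})$ choices for $C(\be)\cap C(\gamma)$, and then $O(1)$ choices for $\be$. This proves the claim. Since
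\[
\sum_{\rho\geq3}\rho^D2^\rho x^{\lceil\rho/2\rceil}=O(x^2)\qquad\text{for }0\leq x\leq1/8,
\]
the proposition follows from the union bound.
\end{proof}

When $s=3$ and $k$ is fixed, we need the exact contribution of the chambers that are not spread. It is easiest to count directly. Put
\[
\lambda_k:=\frac{k^2+9k+2}{4}+\frac{k}{k+1}.
\]

\begin{proposition}\label{cyclic three}
For fixed $k\geq2$, we have
\[
N_k(V_3)\geq\frac{2n^{k+1}}{k!}\Big(\frac n2-\lambda_k\Big)-O_k(n^k).
\]
\end{proposition}

\begin{proof}
We count even subsets $C\subset\Z/n\Z$ that can be reduced to two elements by taking symmetric differences with at most $k$ dominoes. Each is the change set of two sign vectors counted by $N_k(V_3)$.

First consider the sets of size $2k+2$ that contain $k$ disjoint dominoes. The number of ways to place $k$ dominoes and two single points disjointly on the cycle is
\[
\frac{n}{n-k}\cdot\frac{(n-k)!}{k!\,2!\,(n-2k-2)!}
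=\frac{n^{k+1}}{k!}\Big(\frac n2-\frac{(k+1)(3k+2)}{4}\Big)+O_k(n^k).
\]
We must correct for sets that arise from several placements. Decompose $C$ into maximal cyclic intervals. If there are $k+2$ of them, the placement is unique. If there are $k+1$, then their lengths are
\[
(4,2,\ldots,2,1,1),\qquad(3,2,\ldots,2,1),\qquad\text{or}\qquad(2,\ldots,2),
\]
and the number of placements is $1$, $2$, or $k+1$, respectively. Up to $O_k(n^k)$, there are $n^{k+1}/(k-1)!$ sets of the second type and $n^{k+1}/(k+1)!$ of the third. Sets with at most $k$ intervals account for $O_k(n^k)$ placements. So we must subtract
\[
\frac{n^{k+1}}{k!}\Big(k+\frac{k}{k+1}\Big)+O_k(n^k).
\]

Next consider sets of size $2k$. We take those made of $k-1$ dominoes and two points, and those made of $k-2$ dominoes, one pair $\{p,p+2\}$, and two points. In both cases we require the pieces to be at mutual distance at least $3$. A pair $\{p,p+2\}$ is removed by two dominoes, so all of these sets qualify. Their number is
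\[
\frac{n^{k+1}}{2(k-1)!}+\frac{n^{k+1}}{2(k-2)!}+O_k(n^k)=\frac{n^{k+1}}{k!}\cdot\frac{k^2}{2}+O_k(n^k).
\]
Finally, $\frac14(k+1)(3k+2)+k+\frac{k}{k+1}-\frac{k^2}{2}=\lambda_k$.
\end{proof}

\subsection{Cubes and slabs}\label{sec:slabs}

We now describe the local pattern that has more than $3D$ blocked indices per chamber. For $p\in\R^D$, put $\sigma(p):=p_1+\cdots+p_D$. Given $J\subset\Z$, let $\cA_J$ be the arrangement in $\R^D$ of the hyperplanes
\[
p_a=m\quad(1\leq a\leq D,\ m\in\Z)\qquad\text{and}\qquad\sigma(p)=j+\tfrac12\quad(j\in J).
\]
Order its regions lexicographically by $(\lfloor p_1\rfloor,\ldots,\lfloor p_D\rfloor)$, and order the regions within one unit cube by decreasing $\sigma$.

For $z\in\Z^D$, we refer to $z+(0,1)^D$ as the {\bf cube} $z$, and we put $X_z:=z+(-1,3)^D$. We say that $z$ is {\bf cut} if every integer in $[\sigma(z)-D,\ \sigma(z)+3D]$ belongs to $J$, and {\bf uncut} if none does.

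\begin{definition}\label{chart}
A {\bf chart} of $W$ at $z$ is a continuous map $p\mapsto w_p$ from $X_z$ to $W$ with the following properties.
\begin{itemize}
\item Each hyperplane of $\cA_J$ that meets $X_z$ is the zero set in $X_z$ of exactly one coordinate of $w_p$, and that coordinate changes sign across it. The other coordinates do not vanish on $X_z$.
\item The induced map from the regions of $\cA_J$ in $X_z$ to $\cF(W)$ is increasing.
\end{itemize}
\end{definition}

For $0\leq h\leq D$, define
\[
\varphi_h:=(D+1)\big(\mathbf 1_{h\geq1}+\mathbf 1_{h\leq D-1}+\mathbf 1_{h\leq D-2}\big)+D\big(\mathbf 1_{h=0}+\mathbf 1_{h=D}\big).
\]
Summing over $h$ gives $(D+1)(3D-1)+2D$, that is,
\begin{equation}\label{gain}
\varphi_0+\cdots+\varphi_D=3D(D+1)+(D-1).
\end{equation}

\begin{lemma}\label{local}
Suppose that $W$ has a chart at $z$. If $z$ is uncut, then the cube $z$ determines one chamber, at which at least $3D$ indices are blocked. If $z$ is cut, then the cube $z$ determines $D+1$ chambers, at which at least $\varphi_0,\ldots,\varphi_D$ indices are blocked, respectively.
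\end{lemma}

\begin{proof}
We identify each hyperplane that meets $X_z$ with the corresponding index in $[n]$. The chambers of two regions then differ exactly in the hyperplanes that separate those regions. Let $e_a$ denote the $a^{\text{th}}$ standard basis vector.

If $z$ is uncut, the regions in $X_z$ are cubes. The cubes $z\pm e_a$ show that the hyperplanes $p_a=z_a$ and $p_a=z_a+1$ are blocked. The greater cube $z+2e_a$ shows that $p_a=z_a+2$ is blocked.

Suppose that $z$ is cut. Label the region containing $p$ by the vector $y\in\Z^{D+1}$ with
\[
y_a:=\lfloor p_a\rfloor\quad(a\leq D)\qquad\text{and}\qquad y_{D+1}:=D-\big\lfloor\sigma(p)+\tfrac12\big\rfloor,
\]
and let $h:=y_1+\cdots+y_{D+1}$. On each cube in $X_z$, the sum of the fractional parts of the $p_a$ ranges over $(0,D)$. So each such cube contains exactly one region for each $h\in\{0,\ldots,D\}$. The order on regions is the lexicographic order on labels.

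Fix a region $y$ in the cube $z$. For $1\leq a\leq D+1$, let $H_a^-$, $H_a^+$, and $H_a^{++}$ be the hyperplanes across which the $a^{\text{th}}$ entry of the label passes from $y_a$ to $y_a-1$, from $y_a$ to $y_a+1$, and from $y_a+1$ to $y_a+2$. These hyperplanes are all distinct.
\begin{itemize}\setlength{\itemsep}{-2pt}
\item If $h\geq1$, then $y-e_a$ is a region, so $H_a^-$ is blocked for all $a$.
\item If $h\leq D-1$, then $y+e_a$ is a region, so $H_a^+$ is blocked for all $a$.
\item If $h\leq D-2$, then $y+2e_a$ is a greater region, so $H_a^{++}$ is blocked for all $a$.
\item If $h=0$, then $y+e_1-e_a$ is a greater region for $a\geq2$, so $H_a^-$ is blocked for these $D$ values of $a$.
\item If $h=D$, then $y+e_a-e_{D+1}$ is a greater region for $a\leq D$, so $H_a^+$ is blocked for these $D$ values of $a$.
\end{itemize}
All of the regions just listed lie in $X_z$, and no hyperplane is counted twice. This gives $\varphi_h$ blocked indices.
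\end{proof}

\begin{example}
If $D=2$, a cut square is divided into a triangle, a hexagon, and a triangle. Here $(\varphi_0,\varphi_1,\varphi_2)=(8,6,5)$. The total is $19$, whereas three uncut squares give $18$.
\end{example}

\section{The counterexamples}\label{sec:counter}

In this section we prove the first two parts of Theorem \ref{main}. Both constructions start with a cyclic arrangement of about $(1-\ep)n$ hyperplanes and add a pencil of about $\ep n$ hyperplanes that cut its cubes diagonally. The gain from Equation \eqref{gain} has order $\ep$, while the proportion of chambers that we do not control has order $\ep^2$.

\subsection{Arbitrary corank}

\begin{proposition}\label{trig}
For every $D\geq2$ there is a $\delta>0$ with the following property. For all large $n$, there exist a generic subspace $W\subset\R^n$ of dimension $D+1$, a total order on $\cF(W)$, and integers $0\leq\varphi(\be)\leq3(D+1)$ for $\be\in\cF(W)$, such that
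\[
\varphi(\be)\leq|B(\be)|\qquad\text{and}\qquad\sum_{\be\in\cF(W)}\varphi(\be)\geq(3D+\delta)F.
\]
\end{proposition}

\begin{proof}
Fix $0<\ep\leq1/2$, and put $c:=\lfloor\ep n\rfloor$ and $L:=n-c$. Write $\mathbf i:=\sqrt{-1}$. Consider the real vector space, of dimension $D+1$, of real-valued functions
\[
g(t)=\sum_{m\in\{-D,\,-D+2,\,\ldots,\,D\}}\hat g_m\,e^{\mathbf i\pi mt/L}.
\]
Let $W$ be its image under the $n$ linear functionals
\[
g(i)\quad(1\leq i\leq L)\qquad\text{and}\qquad
\ell_j(g):=\operatorname{Im}\Big((2\mathbf i)^De^{\mathbf i\pi(j+1/2)/L}\,\hat g_D\Big)\quad(1\leq j\leq c).
\]
A nonzero $g$ has at most $D$ zeros modulo $L$, so $\dim W=D+1$ for large $n$. For $p\in\R^D$, our space contains the function
\[
g_p(t):=\prod_{a=1}^D\sin\frac{\pi(t-p_a)}{L}.
\]
Its top coefficient is $(2\mathbf i)^{-D}e^{-\mathbf i\pi\sigma(p)/L}$, and therefore
\[
\ell_j(g_p)=\sin\frac{\pi\big(j+\frac12-\sigma(p)\big)}{L}.
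\]

Let $J:=\{1,\ldots,c\}+L\Z$, and consider the regions of $\cA_J$ on which
\[
1\leq\lfloor p_1\rfloor<\cdots<\lfloor p_D\rfloor\leq L-1.
\]
Each gives a chamber of $W$, namely the sign vector of $g_p$. The sign changes of $g_p(1),\ldots,g_p(L)$ recover the integers $\lfloor p_a\rfloor$, and the signs of the $\ell_j(g_p)$ distinguish the regions within a cube. So these chambers are distinct. They all have first entry $(-1)^D$, so they are also distinct from their negatives. We may therefore order $\cF(W)$ in such a way that the maps from regions to chambers defined by $g_p$ and by $-g_p$ are both increasing.

Call $z\in\Z^D$ {\bf admissible} if $z_1\geq2$, $z_D\leq L-3$, and $z_{a+1}-z_a\geq4$ for all $a$. On $X_z$, the $p_a$ then range over disjoint subintervals of $(1,L)$, and $\sigma(p)$ ranges over an interval of length $4D<L$. Hence $g_p$ and $-g_p$ both define charts at $z$.

Let $u$ and $v$ be the numbers of admissible $z$ that are uncut and cut, respectively. The sum $\sigma$ is equidistributed modulo $L$ on $[L]^D$, and all but $O(n^{D-1})$ elements of $[L]^D$ are permutations of admissible vectors. There are $c-O(1)$ residues of $\sigma(z)$ for which $z$ is cut, and $L-c-O(1)$ for which it is uncut. Thus
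\[
u+v=\frac{L^D}{D!}+O(n^{D-1})\qquad\text{and}\qquad v=\frac{cL^{D-1}}{D!}+O(n^{D-1}).
\]
Since $n^D=(L+c)^D=L^D+DcL^{D-1}+O(\ep^2n^D)$, Equation \eqref{F} gives
\[
2\big(u+(D+1)v\big)=F\big(1+O(\ep^2+n^{-1})\big)\qquad\text{and}\qquad
2v=F\big(\ep+O(\ep^2+n^{-1})\big).
\]

Now perturb $W$ as in Remark \ref{perturb}. If $\be$ comes from an admissible cut or uncut cube by one of the two charts, let $\varphi(\be)$ be the lower bound of Lemma \ref{local}. For all other chambers put $\varphi(\be):=0$. By Equation \eqref{gain},
\[
\sum_\be\varphi(\be)=2\Big(3D\big(u+(D+1)v\big)+(D-1)v\Big)=F\Big(3D+(D-1)\ep+O(\ep^2+n^{-1})\Big).
\]
The implied constant does not depend on $\ep$. So we may fix $\ep$ small enough that the proposition holds with $\delta=\ep/2$.
\end{proof}

\begin{theorem}\label{any corank}
Let $s\geq3$. There are constants $k_0$ and $\kappa>0$ such that, for all large $n$, the subspace $W$ of Proposition \ref{trig} satisfies
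\[
f_k\big(M(W^\perp)\big)>f_k(\Alt_{n-s,n})\qquad\text{for all }k_0\leq k\leq\kappa n.
\]
\end{theorem}

\begin{proof}
Let $j\leq n/8$ and $x=j/n$. For $0\leq\varphi\leq3(D+1)$, we have
\[
\binom{n-\varphi}{j}\leq\binom nj(1-x)^\varphi\leq\binom nj\big(1-\varphi x+O(x^2)\big).
\]
Lemma \ref{blocked} and Proposition \ref{trig} therefore give
\[
b_j(W)\leq F\binom nj\Big(1-(3D+\delta)x+O(x^2)\Big).
\]
Comparing this with Proposition \ref{cyclic lower}, we find a constant $K>0$, depending only on $D$, such that
\[
b_j(V_s)-b_j(W)\geq\frac Fn\binom nj\Big(\delta j-\frac{Kj^2}{n}-K\Big).
\]
Put $\kappa:=\min\{1/8,\ \delta/(2K)\}$. For $k\leq\kappa n$, we obtain
\[
N_k(V_s)-N_k(W)\geq\frac Fn\sum_{j=0}^k\binom nj\Big(\frac{\delta j}{2}-K\Big).
\]
The weights $\binom nj$ increase for $0\leq j\leq k$, so the weighted mean of $j$ is at least $k/2$. The right-hand side is thus positive when $k>4K/\delta$. The theorem follows from Proposition \ref{gale} and Equation \eqref{alt}.
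\end{proof}

\subsection{Corank three}

The pencil of the previous section passes through the two largest chambers of the cyclic arrangement in $\R^3$ and destroys them. To reach $k=3$, we use a pencil that misses these chambers.

\begin{theorem}\label{corank three}
Let $k\geq3$. For all sufficiently large $n$, there is a generic subspace $W\subset\R^n$ of dimension $3$ such that
\[
f_k\big(M(W^\perp)\big)>f_k(\Alt_{n-3,n}).
\]
\end{theorem}

\begin{proof}
Fix $0<\ep\leq1/4$, and put $m:=\lfloor(1-\ep)n/2\rfloor$ and $c:=n-2m$. Let $W$ be the image of the space of polynomials $g=g_0+g_1t+g_2t^2$ under the $n$ linear functionals
\[
g(2^i),\quad g(-2^i)\quad(1\leq i\leq m)\qquad\text{and}\qquad
\ell_j(g):=g_0+2^{j+1/2}g_2\quad(m<j\leq m+c).
\]
We refer to the $2m$ numbers $\pm2^i$ as nodes. We use three families of polynomials, indexed by $p\in(1,m)^2$:
\[
(t-2^{p_1})(t+2^{p_2}),\qquad(t-2^{p_1})(t-2^{p_2}),\qquad(t+2^{p_1})(t+2^{p_2}).
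\]
In the last two we require $\lfloor p_1\rfloor<\lfloor p_2\rfloor$. On the first family, $\ell_j$ takes the value $2^{j+1/2}-2^{p_1+p_2}$, and we put $J:=\{m+1,\ldots,m+c\}$. On the other two, every $\ell_j$ is positive, and we put $J:=\emptyset$.

The signs at the nodes determine the family and the cube containing $p$, and the signs of the $\ell_j$ then determine the region of $\cA_J$. All of these polynomials are positive at $\pm2^m$, so their chambers are distinct from those of their negatives. We order $\cF(W)$ so that the six resulting maps from regions to chambers are increasing. The first family and its negative give charts at all $z$ with $2\leq z_1,z_2\leq m-3$. The other families and their negatives give charts at those $z$ that also satisfy $z_2-z_1\geq4$.

Among the three families, let $u$ be the number of these cubes that are uncut and $v$ the number that are cut. For $m\leq e\leq m+c$, the first family has $2m-e+O(1)$ such cubes with $\sigma(z)=e$. Hence
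\[
u+v=2m^2+O(n)\qquad\text{and}\qquad v=cm+O(c^2+n).
\]
Since $2m^2+2cm=(n^2-c^2)/2$, the lower bounds of Lemma \ref{local} for these cubes add up to
\begin{equation}\label{small cells}
6(u+3v)+v=\Big(3+\frac\ep2+O(\ep^2)\Big)n^2+O(n).
\end{equation}
The negatives contribute the same amount.

We next account for the large chambers. For each node, a monic quadratic with one root just to either side of that node is negative there and positive at every other node. Its roots have the same sign, so every $\ell_j$ is positive on it. We thus obtain $2m$ chambers with exactly one minus sign each. None of them was counted above, since all of those chambers have at least two minus signs, and at least two plus signs. Any two of the new chambers differ in exactly two places. So if one of them is smaller than exactly $q$ of the others, then at least $q$ indices are blocked at it. The same applies to their $2m$ negatives.

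Perturb $W$ as in Remark \ref{perturb} and apply Lemma \ref{blocked} with $j=k$. We measure the saving at each chamber relative to the trivial bound $\binom nk$. A chamber with a bounded number $\varphi$ of known blocked indices saves
\[
\binom nk-\binom{n-\varphi}{k}=\frac{k\varphi\,n^{k-1}}{k!}+O_k(n^{k-2}).
\]
The $2m$ chambers with one minus sign together save at least
\[
\sum_{q=0}^{2m-1}\left(\binom nk-\binom{n-q}{k}\right)\geq2m\binom nk-\binom{n+1}{k+1}
=\frac{n^{k+1}}{k!}\Big(\frac{k}{k+1}-\ep\Big)+O_k(n^k).
\]
For $j<k$ we use the trivial bound $b_j(W)\leq F\binom nj$. Since $F=n^2-n+2$, we have
\[
F\sum_{j=0}^k\binom nj=\frac{2n^{k+1}}{k!}\Big(\frac n2-\frac{k^2-3k+2}{4}\Big)+O_k(n^k).
\]
We subtract the savings, using Equation \eqref{small cells} and counting each saving twice to include the negatives. Because $\frac14(k^2-3k+2)+3k+\frac{k}{k+1}=\lambda_k$, the result is
\begin{equation}\label{final}
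N_k(W)\leq\frac{2n^{k+1}}{k!}\left(\frac n2-\lambda_k-\Big(\frac k2-1\Big)\ep+O(k\ep^2)\right)+O_k(n^k).
\end{equation}
Since $k\geq3$, we may fix $\ep$ so small that the term $O(k\ep^2)$ is at most half of $(\frac k2-1)\ep$. Proposition \ref{cyclic three} then gives $N_k(W)<N_k(V_3)$ for all large $n$. We conclude by Proposition \ref{gale} and Equation \eqref{alt}.
\end{proof}

\begin{remark}\label{k=2}
The coefficient $\frac k2-1$ in Equation \eqref{final} records the two effects described in the introduction. The hexagons gain $k\ep/2$, and the large chambers lose $\ep$ because they have fewer facets than in the cyclic arrangement. For $k=2$ these terms cancel, and the argument gives no conclusion.
\end{remark}

\section{The degree filtration}\label{sec:degree}

In this section we prove the last part of Theorem \ref{main}. Let $M$ be any oriented matroid of rank $r$ on $n>r$ elements, not necessarily uniform or realizable, and abbreviate $\cF_t(M)$ to $\cF_t$. The results of Sections \ref{sec:nearest} and \ref{sec:counter} will not be needed.

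\subsection{Functions on the cube}

The characters $\chi_S(\al):=\prod_{i\in S}\al_i$, for $S\subset[n]$, form a basis of the space of real functions on $Q$. For a function $\psi$, let $\psi_a$ be its component in the span of the $\chi_S$ with $|S|=a$. We say that $a$ is a {\bf degree} of $\psi$ if $\psi_a\neq0$.

Let $A$ be the adjacency operator of the cube, given by $(A\psi)(\al):=\sum_i\psi(\al^i)$. Then $A\chi_S=(n-2|S|)\chi_S$, so different degrees have different eigenvalues.

\begin{lemma}\label{spread support}
If $\psi$ is supported on $\cF_t$ and $P$ is a polynomial of degree $e\leq t$, then $P(A)\psi$ is supported on $\cF_{t-e}$.
\end{lemma}

\begin{proof}
Every point of the support of $P(A)\psi$ lies within distance $e$ of the support of $\psi$. Now apply the triangle inequality.
\end{proof}

\begin{lemma}\label{low degree}
If $\psi\neq0$ is supported on $\cF_t$, then the least degree of $\psi$ is at most $r-t$.
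\end{lemma}

\begin{proof}
Let $S$ be a set of least size such that $\chi_S$ occurs in $\psi$. Summing $\psi$ over the coordinates outside $S$ kills every character $\chi_{S'}$ with $S'\not\subset S$, and so it leaves a nonzero multiple of $\chi_S$. Hence every sign pattern on $S$ extends to an element of $\cF_t$.

Suppose that $|S|+t\geq r+1$. Since $n\geq r+1$, there is a set $S'\supset S$ with $|S'|\geq r+1$ and $|S'\smallsetminus S|\leq t$. It contains the support of a circuit $X$. Choose $\al\in\cF_t$ that agrees with $X$ on the part of its support lying in $S$. Then $\al$ disagrees with $X$ in at most $t$ places, which contradicts $\al\in\cF_t$.
\end{proof}

\subsection{The sign twist}

Define the {\bf twist} of $\psi$ to be $\psi^!:=\chi_{[n]}\psi$. This is multiplication by the sign mentioned in Remark \ref{source}. It preserves supports and takes $\chi_S$ to $\chi_{[n]\smallsetminus S}$, so it reverses the order of the degrees. Applying Lemma \ref{low degree} to both $\psi$ and $\psi^!$ gives one bound in terms of the rank and another in terms of the corank.

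\begin{proposition}\label{two sided}
If $\psi\neq0$ is supported on $\cF_t$ and has the single degree $a$, then
\[
(n-r)+t\;\leq\;a\;\leq\;r-t.
\]
\end{proposition}

\begin{theorem}\label{upper bound}
If $r\geq2k+1$ and $n\geq2(r-k)+1$, then
\[
f_k(M)\leq2\sum_{i=0}^{r-1-2k}\binom{n-1}{i},
\]
and equality holds for $M=\Alt_{r,n}$.
\end{theorem}

\begin{proof}
Let $E$ be the space of functions $\psi$ that are supported on $\cF_k$ and satisfy $\psi(-\al)=(-1)^{r-1}\psi(\al)$. Since $\cF_k=-\cF_k$, we have $\dim E=f_k(M)/2$. Every degree of an element of $E$ has the parity of $r-1$.

We claim that every nonzero $\psi\in E$ has a degree that is at most $r-1-2k$. Suppose not, so that all degrees of $\psi$ are at least $r+1-2k$. Let $P$ be the polynomial of degree $k$ whose roots are the eigenvalues of $A$ in the degrees
\[
r+1-2k,\quad r+3-2k,\quad\ldots,\quad r-1.
\]
By Lemma \ref{spread support}, the function $P(A)\psi$ is supported on $\cF_0$. It has no degree below $r+1$, so it vanishes by Lemma \ref{low degree}. It follows that all degrees of $\psi$ belong to the displayed list.

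Let $a$ and $a+2e$ be the least and greatest degrees of $\psi$, so that $e<k$. By Lagrange interpolation, each of $\psi_a$ and $\psi_{a+2e}$ is obtained from $\psi$ by applying a polynomial in $A$ of degree $e$. Both are therefore supported on $\cF_{k-e}$. Proposition \ref{two sided} gives
\[
a\geq n-r+k-e\qquad\text{and}\qquad a+2e\leq r-k+e.
\]
Together these imply $n\leq2(r-k)$, contrary to our hypothesis. This proves the claim.

The claim says that projection onto the degrees $r-1-2k,\ r-3-2k,\ldots$ is injective on $E$. Thus
\[
\frac{f_k(M)}{2}\leq\sum_{j\geq0}\binom{n}{r-1-2k-2j}=\sum_{i=0}^{r-1-2k}\binom{n-1}{i}.
\]

Finally, reversing one entry of a sign vector creates at most two new sign changes. By Section \ref{sec:cyclic}, every sign vector with at most $r-1-2k$ sign changes therefore lies in $\cF_k(\Alt_{r,n})$. There are $2\sum_{i=0}^{r-1-2k}\binom{n-1}{i}$ such sign vectors, so $\Alt_{r,n}$ attains the bound.
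\end{proof}

\end{document}
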